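\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\Ma}{\mathcal{M}_\alpha}
\newcommand{\Ia}{\mathcal{I}_\alpha}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Sharp Bounds for Multilinear Fractional Operators]{A Short Proof of the Sharp Weighted Bounds for Multilinear Fractional Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp weighted bounds of Li, Moen and Sun for the multilinear fractional maximal operator and fractional integral. Both follow from one estimate for a sum over all dyadic cubes, which rests on Jensen's inequality and a geometric series. No sparse family is constructed. We also find the sharp exponents when their restrictions on the indices are dropped.
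\end{abstract}
\maketitle

\section{Introduction and Main Results}

The weighted theory of the Riesz potential $I_\alpha$ and the fractional maximal operator $M_\alpha$ goes back to Muckenhoupt and Wheeden \cite{MW}. For $1<p<n/\alpha$ and $1/q=1/p-\alpha/n$, they identified $A_{p,q}$ as the class of weights for which these operators map $L^p(w^p)$ into $L^q(w^q)$. Lacey, Moen, P\'erez and Torres \cite{LMPT} found the best powers of $[w]_{A_{p,q}}$ in the two bounds: $(1-\frac\alpha n)\frac{p'}q$ for $M_\alpha$, and $(1-\frac\alpha n)\max\{1,\frac{p'}q\}$ for $I_\alpha$.

Our subject is the multilinear problem. We assume throughout that
\begin{equation}\label{eq:ind}
0<\alpha<mn,\quad 1<p_1,\dots,p_m<\infty,\quad 0<q<\infty,\quad
\sum_{i=1}^m\frac1{p_i}=\frac1q+\frac\alpha n,
\end{equation}
and write $\vec P=(p_1,\dots,p_m)$. Cubes have sides parallel to the axes, and $\av h_Q=|Q|^{-1}\int_Qh$. For $\vec f=(f_1,\dots,f_m)$, put
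\begin{align*}
\Ma(\vec f)(x)&=\sup_{Q\ni x}|Q|^{\alpha/n}\prod_{i=1}^m\av{|f_i|}_Q,\\
\Ia(\vec f)(x)&=\int_{\bbR^{mn}}\frac{f_1(y_1)\cdots f_m(y_m)}{(|x-y_1|+\cdots+|x-y_m|)^{mn-\alpha}}\,d\vec y.
\end{align*}

A weight is a measurable function that is positive and finite almost everywhere. Given weights $\vec w=(w_1,\dots,w_m)$, set $u=(w_1\cdots w_m)^q$ and $\sigma_i=w_i^{-p_i'}$. Let $\|T\|_{\vec w}$ be the norm of an operator $T$ from $L^{p_1}(w_1^{p_1})\times\cdots\times L^{p_m}(w_m^{p_m})$ to $L^q(u)$. By the work of Moen \cite{M} and of Chen and Xue \cite{CX}, the relevant class is $A_{\vec P,q}$, defined by
\[
[\vec w]=[\vec w]_{A_{\vec P,q}}:=\sup_Q\av u_Q\prod_{i=1}^m\av{\sigma_i}_Q^{q/p_i'}<\infty.
\]
This condition makes $u$ and the $\sigma_i$ locally integrable, and shrinking $Q$ to a Lebesgue point shows that $[\vec w]\ge1$.

Li, Moen and Sun \cite{LMS} determined the best powers of $[\vec w]$ for both operators, under restrictions on the indices. For $\Ma$ our proof is no longer without these restrictions, so we state the result in general. The continuous function $t\mapsto\sum_i(1-t/p_i')_+$ exceeds $\alpha/n$ at $t=1$, and decreases strictly until it vanishes. Hence there is a unique $\gamma=\gamma(\vec P)>1$ with
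\begin{equation}\label{eq:gamma}
\sum_{i=1}^m\Big(1-\frac\gamma{p_i'}\Big)_+=\frac\alpha n.
\end{equation}
Implicit constants below depend only on $m,n,\vec P,q$.

\begin{Theorem}\label{thm:1}
If $\vec w\in A_{\vec P,q}$, then
\[
\|\Ma\|_{\vec w}\lesssim[\vec w]^{\gamma(\vec P)/q},
\]
and no smaller exponent is possible. In particular, suppose that $\alpha<n$ and that $p_{i_0}'=\max_ip_i'$ satisfies $(1-\frac\alpha n)p_{i_0}'\ge p_i'$ for all $i\ne i_0$. Then the sharp exponent is $(1-\frac\alpha n)\max_ip_i'/q$.
\end{Theorem}

The particular case is \cite[Theorem 1.1]{LMS}. It follows from the general one because, for $\gamma=(1-\frac\alpha n)p_{i_0}'$, the term $i_0$ in \eqref{eq:gamma} equals $\alpha/n$ and the other terms vanish. The next statement is \cite[Theorem 1.2]{LMS}.

\begin{Theorem}\label{thm:2}
Let $\alpha<n$ and
\begin{equation}\label{eq:restr}
\min\Big\{\frac{\max_ip_i'}q,\ \min_j\frac{\max_{i\ne j}\{p_i',q\}}{p_j'}\Big\}\le1-\frac\alpha n.
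\end{equation}
If $\vec w\in A_{\vec P,q}$, then
\[
\|\Ia\|_{\vec w}\lesssim[\vec w]^{(1-\frac\alpha n)\max_i\{1,\,p_i'/q\}},
\]
and no smaller exponent is possible.
\end{Theorem}

The proof in \cite{LMS} uses stopping times to dominate $\Ma$ and $\Ia$ by two kinds of sparse operators. These are estimated separately, by means of the off-diagonal theorem for weighted fractional maximal functions. We replace all of these steps by Lemma~\ref{lem:main}, which bounds a sum over \emph{all} dyadic cubes. The point is that the disjoint subsets attached to a sparse family can be replaced by something explicit: the child $Q^*$ of $Q$ that is lightest for one of the weights $\sigma_i$. These children overlap. But the cubes $Q$ with $x\in Q^*$ have geometrically separated $\sigma_i$-measures, and this suffices because $\alpha>0$. The only results we quote are the one-third trick and Doob's inequality.

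Several ingredients come from earlier work. Extracting a high power of $[\vec w]$ and then shrinking the cube in the remaining negative powers is the device of Moen \cite{M1}, also used in \cite{LMS}. The geometric series is that of Hedberg's inequality \cite{H}. Treating the dual function as one more input is familiar from sparse forms; see Nieraeth \cite{N} and, in the fractional setting, Cen \cite{C}. Sums over all dyadic cubes, controlled through reverse doubling, were used by Cao, Xue and Yabuta \cite{CXY} to prove the qualitative bounds. For maximal operators with $m=1$ or $\alpha=0$, sparse families can also be avoided by Lerner's pointwise method \cite{L,LMPT,N}.

One further argument, which is not needed for the first two theorems, removes the restrictions for $\Ia$ as well. When $q>1$, put $p_0=q'$, and let $\vec P^j$ be the $m$-tuple obtained by deleting $p_j$ from $(p_0,\dots,p_m)$.

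\begin{Theorem}\label{thm:3}
Let $\Gamma=\gamma(\vec P)$ if $q\le1$, and $\Gamma=\max_{0\le j\le m}\gamma(\vec P^j)$ if $q>1$. If $\vec w\in A_{\vec P,q}$, then
\[
\|\Ia\|_{\vec w}\lesssim[\vec w]^{\Gamma/q},
\]
and no smaller exponent is possible.
\end{Theorem}

For $m=1$ this is the bound of \cite{LMPT}. For $q>1$ we control $\Ia$ by $m+1$ maximal operators, as Cruz-Uribe and Moen \cite{CM} did for $m=1$. We use the chain-packing principle of Yang, Yuan and Zhang \cite{YYZ}, who credit Lerner for the underlying idea, and we prove the version that we need.

Mei, Xue and Lan \cite{MXL} gave upper and lower bounds for the best exponent for $\Ma$ under \eqref{eq:ind}, which agree when $p_1=\cdots=p_m$. We know of no earlier source for the general exponents in Theorems~\ref{thm:1} and~\ref{thm:3}. The mixed $A_{\vec P,q}$--$A_\infty$ estimates of \cite{LMS} are not considered here.

Sections~\ref{sec:2} and~\ref{sec:3} contain the upper bounds, and Section~\ref{sec:4} proves their sharpness.

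\section{Proofs of Theorem~\ref{thm:1} and Theorem~\ref{thm:2}}\label{sec:2}

A dyadic grid $\sD$ consists of a partition of $\bbR^n$ into half-open cubes of side $2^k$ for each $k\in\bbZ$, such that every cube is the union of $2^n$ cubes of the next finer partition, its children. We use two standard facts.

\begin{Proposition}[{One-third trick; see \cite[proof of Theorem 1.10]{HP}}]\label{prop:third}
There are dyadic grids $\sD_1,\dots,\sD_{2^n}$ such that every cube of side $\ell$ lies in a cube of side at most $6\ell$ from one of them.
\end{Proposition}

\begin{Proposition}[{Doob's inequality; see \cite[Section 2]{M1}}]\label{prop:doob}
Let $\sigma$ be a locally integrable weight, $\sD$ a dyadic grid, and
\[
M_\sigma g(x)=\sup_{x\in Q\in\sD}\frac1{\sigma(Q)}\int_Q|g|\sigma.
\]
Then $\|M_\sigma g\|_{L^r(\sigma)}\le r'\|g\|_{L^r(\sigma)}$ for $1<r<\infty$.
\end{Proposition}

From now on all $f_i$ are nonnegative, and $\lambda_Q=|Q|^{\alpha/n}\prod_{i=1}^m\av{f_i}_Q$. Proposition~\ref{prop:third} gives
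\begin{equation}\label{eq:dyadic}
\Ma(\vec f)\lesssim\sum_{\nu=1}^{2^n}\sup_{Q\in\sD_\nu}\lambda_Q\chi_Q,\qquad
\Ia(\vec f)\lesssim\sum_{\nu=1}^{2^n}\sum_{Q\in\sD_\nu}\lambda_Q\chi_Q.
\end{equation}
The first bound is immediate. For the second, let $d=\sum_i|x-y_i|>0$. The points $x,y_1,\dots,y_m$ lie in a cube $Q$ of side at most $18d$ from one of the grids, so $d^{\alpha-mn}\lesssim|Q|^{\alpha/n-m}\chi_Q(x)\prod_i\chi_Q(y_i)$. Bound this by the sum over all cubes of all the grids, and integrate against $\prod_if_i(y_i)$.

\begin{Lemma}\label{lem:main}
Let $\vec w\in A_{\vec P,q}$ and $\gamma=\gamma(\vec P)$. For every dyadic grid $\sD$,
\[
\sum_{Q\in\sD}\lambda_Q^q\,u(Q)\lesssim[\vec w]^\gamma\prod_{i=1}^m\|f_iw_i\|_{L^{p_i}}^q.
\]
\end{Lemma}

\begin{proof}
Normalize so that $\|f_iw_i\|_{L^{p_i}}=1$, and put
\[
\theta_i=\Big(1-\frac\gamma{p_i'}\Big)_+,\qquad
\frac1{q_i}=\frac1{p_i}-\theta_i,\qquad
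a_i(Q)=\sigma_i(Q)^{\theta_i-1}\int_Qf_i.
\]
Then $\sum_i\theta_i=\alpha/n$ and $\sum_i1/q_i=1/q$, and $1/q_i>0$ because $\gamma>1$. Relabel so that $\theta_1>0$. For each $Q\in\sD$, choose a child $Q^*$ of least $\sigma_1$-measure.

\emph{Step 1: Jensen's inequality.} No exponent in the monomial
\[
\Phi(t_0,\dots,t_m)=t_0^{1-\gamma}\prod_{i=1}^mt_i^{q(1-\theta_i-\gamma/p_i')},\qquad t_0,\dots,t_m>0,
\]
is positive. So $\Phi$ is nonincreasing in each variable, and it is convex because $\log\Phi$ is. Since $u=\prod_i\sigma_i^{-q/p_i'}$, we have
\[
\Phi(u,\sigma_1,\dots,\sigma_m)=\prod_{i=1}^m\sigma_i^{q/q_i}=:v.
\]
Use in turn the definition of $[\vec w]$, the bound $\av h_Q\ge2^{-n}\av h_{Q^*}$ for $h\ge0$, and Jensen's inequality:
\begin{align*}
\av u_Q\prod_{i=1}^m\av{\sigma_i}_Q^{q(1-\theta_i)}
&\le[\vec w]^\gamma\,\Phi(\av u_Q,\av{\sigma_1}_Q,\dots,\av{\sigma_m}_Q)\\
&\lesssim[\vec w]^\gamma\,\Phi(\av u_{Q^*},\av{\sigma_1}_{Q^*},\dots,\av{\sigma_m}_{Q^*})
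\le[\vec w]^\gamma\av v_{Q^*}.
\end{align*}
As $\lambda_Q=\prod_i\av{\sigma_i}_Q^{1-\theta_i}a_i(Q)$, multiplying by $|Q|\prod_ia_i(Q)^q$ and summing gives
\begin{equation}\label{eq:step1}
\sum_{Q\in\sD}\lambda_Q^q\,u(Q)\lesssim[\vec w]^\gamma\int_{\bbR^n}\Big(\sum_{Q:\,x\in Q^*}\ \prod_{i=1}^ma_i(Q)^q\Big)v(x)\,dx.
\end{equation}

\emph{Step 2: a geometric series.} Let $G_i=(M_{\sigma_i}(f_i/\sigma_i))^{p_i}$, so that $\int G_i\sigma_i\lesssim1$ by Proposition~\ref{prop:doob}. Fix a point $x$ at which all $G_i$ are finite. We may assume they are positive there, since otherwise the inner sum in \eqref{eq:step1} is zero. For $Q\ni x$ put $s_i(Q)=\sigma_i(Q)G_i(x)$. The definition of $G_i$ and H\"older's inequality $\int_Qf_i\le\sigma_i(Q)^{1/p_i'}$ give
\begin{align*}
a_i(Q)&\le\min\{\sigma_i(Q)^{\theta_i}G_i(x)^{1/p_i},\ \sigma_i(Q)^{-1/q_i}\}\\
&=G_i(x)^{1/q_i}\min\{s_i(Q)^{\theta_i},\ s_i(Q)^{-1/q_i}\}.
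\end{align*}
For $i\ge2$, bound the last minimum by $1$. For $i=1$, note that if $Q\subsetneq R$ and $x\in Q^*\cap R^*$, then $Q\subseteq R^*$, and so $s_1(Q)\le\frac12s_1(R)$. Thus for each $k\in\bbZ$, at most one cube of the inner sum has $2^k<s_1(Q)\le2^{k+1}$. That sum is therefore at most
\[
\prod_{i=1}^mG_i(x)^{q/q_i}\sum_{k\in\bbZ}\min\{2^{(k+1)\theta_1},2^{-k/q_1}\}^q\lesssim\prod_{i=1}^mG_i(x)^{q/q_i}.
\]
Up to a constant, the integral in \eqref{eq:step1} is now bounded by
\[
\int\prod_{i=1}^m(G_i\sigma_i)^{q/q_i}\le\prod_{i=1}^m\Big(\int G_i\sigma_i\Big)^{q/q_i}\lesssim1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the bound in Theorem~\ref{thm:1}]
Combine \eqref{eq:dyadic} and Lemma~\ref{lem:main}, using $(\sup_Q\lambda_Q\chi_Q)^q\le\sum_Q\lambda_Q^q\chi_Q$.
\end{proof}

\begin{proof}[Proof of the bound in Theorem~\ref{thm:2}]
Let $\beta=(1-\frac\alpha n)\max\{q,p_1',\dots,p_m'\}$, so that the claimed exponent is $\beta/q$. Condition \eqref{eq:restr} says that all but one of the numbers $q,p_1',\dots,p_m'$ are at most $\beta$.

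If $q\le1$, the exceptional number is some $p_i'$, so $\gamma(\vec P)=\beta$ as in Theorem~\ref{thm:1}. Since $(\sum_Q\lambda_Q\chi_Q)^q\le\sum_Q\lambda_Q^q\chi_Q$, the bound follows from \eqref{eq:dyadic} and Lemma~\ref{lem:main}.

If $q>1$, put $p_0=q'$, $w_0=(w_1\cdots w_m)^{-1}$ and $\sigma_0=w_0^{-p_0'}=u$. Then
\begin{equation}\label{eq:sym}
\sum_{i=0}^m\frac1{p_i}=1+\frac\alpha n,\qquad\prod_{i=0}^mw_i=1,\qquad
\sup_Q\prod_{i=0}^m\av{\sigma_i}_Q^{1/p_i'}=[\vec w]^{1/q}.
\end{equation}
So Lemma~\ref{lem:main} applies to $m+1$ functions $f_0,\dots,f_m$, with both $q$ and $u$ replaced by $1$, and with weight constant $[\vec w]^{1/q}$. As before, $\gamma(p_0,\dots,p_m)=\beta$. Hence
\[
\int f_0\sum_{Q\in\sD}\lambda_Q\chi_Q=\sum_{Q\in\sD}|Q|^{1+\alpha/n}\prod_{i=0}^m\av{f_i}_Q
\lesssim[\vec w]^{\beta/q}\prod_{i=0}^m\|f_iw_i\|_{L^{p_i}}.
\]
The supremum of the left side over $\|f_0w_0\|_{L^{q'}}=1$ is the $L^q(u)$ norm of $\sum_Q\lambda_Q\chi_Q$, and \eqref{eq:dyadic} finishes the proof.
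\end{proof}

\section{Proof of Theorem~\ref{thm:3}}\label{sec:3}

For $q\le1$, the preceding argument gives the exponent $\gamma(\vec P)/q$ for all indices. Let $q>1$, and keep the notation of \eqref{eq:sym}. Form $\vec w^j$ and $\vec f^j$ by deleting the entry with index $j$ from $(w_0,\dots,w_m)$ and $(f_0,\dots,f_m)$. By \eqref{eq:sym}, the indices $(\vec P^j,p_j')$ satisfy \eqref{eq:ind}, the target weight of $\vec w^j$ is $\sigma_j$, and
\begin{equation}\label{eq:dual}
[\vec w^j]_{A_{\vec P^j,p_j'}}^{1/p_j'}=[\vec w]^{1/q}.
\end{equation}
Norms $\|\cdot\|_{\vec w^j}$ refer to these indices. Theorem~\ref{thm:1} gives
\[
N:=\max_{0\le j\le m}\|\Ma\|_{\vec w^j}\lesssim[\vec w]^{\Gamma/q}.
\]
Put $c_Q=|Q|^{\alpha/n-m}\prod_{i=0}^m\int_Qf_i$. We first sum these numbers along a chain.

\begin{Lemma}\label{lem:chain}
If $R=Q_1\supsetneq\cdots\supsetneq Q_K$ are cubes of a dyadic grid, then
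\[
\sum_{l=1}^Kc_{Q_l}\lesssim N\prod_{i=0}^m\|f_iw_i\chi_R\|_{L^{p_i}}.
\]
\end{Lemma}

\begin{proof}
We may assume that all $f_i$ vanish outside $R$. The sets $E_l=Q_l\setminus Q_{l+1}$, where $Q_{K+1}=\varnothing$, are disjoint. Given $y_0,\dots,y_m\in R$, let $Q_k$ be the last cube of the chain that contains all these points. Then some $y_j$ lies in $E_k$, and $\sum_{l\le k}|Q_l|^{\alpha/n-m}\lesssim|Q_k|^{\alpha/n-m}$ because $\alpha<mn$. Consequently
\[
\sum_l|Q_l|^{\alpha/n-m}\prod_{i=0}^m\chi_{Q_l}(y_i)\lesssim
\sum_{j=0}^m\sum_l|Q_l|^{\alpha/n-m}\chi_{E_l}(y_j)\prod_{i\ne j}\chi_{Q_l}(y_i).
\]
Integrating against $\prod_if_i(y_i)$ and applying H\"older's inequality, we obtain
\[
\sum_lc_{Q_l}\lesssim\sum_{j=0}^m\sum_l\int_{E_l}f_j\,\Ma(\vec f^j)
\le(m+1)N\prod_{i=0}^m\|f_iw_i\|_{L^{p_i}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the bound in Theorem~\ref{thm:3}]
Let $\|f_iw_i\|_{L^{p_i}}=1$ for $0\le i\le m$. By \eqref{eq:dyadic} and duality, it suffices to show that $\sum_{Q\in\mathcal F}c_Q\lesssim N$ for every finite subset $\mathcal F$ of a dyadic grid. Define a probability measure $\mu$ and families $\mathcal F_k$, $k\ge0$, by
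\[
d\mu=\frac1{m+1}\sum_{i=0}^m(f_iw_i)^{p_i}\,dx,\qquad
\mathcal F_k=\{Q\in\mathcal F:2^{-k-1}<\mu(Q)\le2^{-k}\}.
\]
Cubes with $\mu(Q)=0$ have $c_Q=0$. The maximal cubes of $\mathcal F_k$ are disjoint, so there are at most $2^{k+1}$ of them. Such a cube $R$ has $\mu(R)\le2^{-k}$, so it cannot contain two disjoint members of $\mathcal F_k$. Hence the members that it contains form a chain. By Lemma~\ref{lem:chain} and \eqref{eq:sym}, this chain contributes at most a constant times $N\mu(R)^{1+\alpha/n}$. Therefore
\[
\sum_{Q\in\mathcal F}c_Q\lesssim N\sum_{k\ge0}2^{k+1}\,2^{-k(1+\alpha/n)}\lesssim N.\qedhere
\]
\end{proof}

\section{Examples}\label{sec:4}

We use the power weights of \cite{LMS}, placing the singularity at those indices that contribute to \eqref{eq:gamma}. Let $\gamma=\gamma(\vec P)$, $1/p=\sum_{i=1}^m1/p_i$, and
\[
S=\{1\le i\le m:p_i'>\gamma\},\qquad\kappa=\sum_{i\in S}\frac1{p_i'}>0.
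\]
Then \eqref{eq:gamma} reads $\#S-\alpha/n=\gamma\kappa$. Let $B$ be the unit ball. For $0<\ep<1$, put $\rho(x)=|x|^{\ep-n}$ and
\[
w_i=\begin{cases}\rho^{-1/p_i'},&i\in S,\\1,&i\notin S,\end{cases}
\qquad f_i=w_i^{-1}\rho^{1/p_i}\chi_B.
\]

Every cube satisfies $\av\rho_Q\lesssim\ep^{-1}\inf_Q\rho$. Indeed, let $r=\sup_{x\in Q}|x|$, so that $\inf_Q\rho=r^{\ep-n}$. If $\operatorname{diam}Q\le r/2$, then $\rho\le2^nr^{\ep-n}$ on $Q$. Otherwise $\av\rho_Q\lesssim r^{-n}\int_{|x|\le r}\rho\simeq\ep^{-1}r^{\ep-n}$. It follows that
\[
[\vec w]=\sup_Q\av{\rho^{-q\kappa}}_Q\av\rho_Q^{q\kappa}\lesssim\ep^{-q\kappa}.
\]

For $0\ne x\in B$, let $Q$ be the cube of side $3|x|$ centered at the origin. Integration over $\{|y|<|x|\}$ gives $\av{f_i}_Q\gtrsim\ep^{-1}f_i(x)$ for $i\in S$, and $\av{f_i}_Q\gtrsim f_i(x)$ for $i\notin S$. Since $\prod_if_iw_i=\rho^{1/p}\chi_B$ and $|x|^{\alpha q}\rho(x)^{q/p}=|x|^{\ep q/p-n}$,
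\[
\|\Ma(\vec f)\|_{L^q(u)}\gtrsim\ep^{-\#S}\Big(\int_B|x|^{\ep q/p-n}\,dx\Big)^{1/q}\simeq\ep^{-\#S-1/q}.
\]
Also $\prod_i\|f_iw_i\|_{L^{p_i}}\simeq\ep^{-1/p}$. Altogether,
\begin{equation}\label{eq:example}
\|\Ma\|_{\vec w}\gtrsim\ep^{-\#S+\alpha/n}=\ep^{-\gamma\kappa},\qquad
1\le[\vec w]^{1/q}\lesssim\ep^{-\kappa}.
\end{equation}
Letting $\ep\to0$ rules out every exponent below $\gamma/q$ in Theorem~\ref{thm:1}.

The kernel of $\Ia$ is at least a constant times $|Q|^{\alpha/n-m}$ when $x,y_1,\dots,y_m\in Q$. Hence $\Ma\lesssim\Ia$ on nonnegative functions, and Theorems~\ref{thm:2} and~\ref{thm:3} are sharp for $q\le1$.

Now let $q>1$. The kernel is comparable to $(\operatorname{diam}\{x,y_1,\dots,y_m\})^{\alpha-mn}$, which is symmetric in its $m+1$ variables. Thus $\int f_0\,\Ia(\vec f)\simeq\int f_j\,\Ia(\vec f^j)$ for all nonnegative $f_0,\dots,f_m$, and duality gives
\[
\|\Ia\|_{\vec w}\simeq\|\Ia\|_{\vec w^j}\gtrsim\|\Ma\|_{\vec w^j},\qquad0\le j\le m,
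\]
for any weights $\vec w$. Fix $j$, take for $\vec w^j$ the example above with indices $(\vec P^j,p_j')$, and define $w_j$ by $\prod_{i=0}^mw_i=1$. By \eqref{eq:dual} and \eqref{eq:example}, no exponent below $\gamma(\vec P^j)/q$ is possible for $\Ia$. This proves that Theorem~\ref{thm:3} is sharp. Under the hypotheses of Theorem~\ref{thm:2}, choose $j$ so that $p_j'$ is not the largest of $p_0',\dots,p_m'$. Then $\gamma(\vec P^j)=\beta$, so that theorem is sharp too.

For the indices considered in \cite{LMS}, the set $S$ has one element, and all the weights in these examples are locally integrable, as that paper requires.

\end{document}
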